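\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\bG}{\mathbf G}
\newcommand{\bC}{\mathbf C}
\newcommand{\Hs}{\widehat{\rm H}}
\newcommand{\dm}{\,d\mathsf m}

\begin{document}
\title{\bf Perpetual perihelion librations in the secular three--body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
Pinzari proved that, in the averaged planar three--body problem with zero angular momentum and a large outer mass, the inner perihelion can complete one libration, during which the ellipse flattens and reverses its sense. We prove that such librations exist for all masses and can last forever, and we find, up to a constant factor, the angular momentum which this requires. For large outer mass, perpetual librations fill open sets in the plane and sets of positive measure in space. We also prove that they do not occur in the non--averaged planar problem while the two Keplerian time scales are separated.
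\end{abstract}

\tableofcontents

\section{Introduction}

Two point masses revolve about each other, while a third one moves outside their orbits. Averaging over the revolution of the pair replaces the pair by an ellipse, whose shape and orientation evolve together with the position of the outer body. This is the {\it secular problem} of \cite{P}. In some of its motions the major axis swings about the direction of the outer body, and twice per swing the ellipse collapses to a segment and reopens with the opposite sense of revolution. These are the {\it perihelion librations}. We ask for which masses they exist, how long they can last, and which of the assumptions of \cite{P} they need.

\medskip\noindent
The masses are $m_0$, $\mu m_0$, $\kappa m_0$. Let $\bx$ be the relative position of the first two, and $(\by',\bx')$ the impulse and position of the third, in Jacobi ($i=1$) or $m_0$--centric ($i=2$) coordinates, rescaled as in \cite[Section 1]{P}. We choose units in which $m_0$ and the inner semi--major axis are $1$. The two secular Hamiltonians of \cite{P} can then be written as
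\begin{equation}\label{H}
\Hs_i=\frac{\|\by'\|^2}{2}+\frac Wb,\qquad W=-w\,u_1-(1-w)\,u_{-\nu},\qquad
u_\alpha=\frac1{2\pi}\int_0^{2\pi}\frac{d\ell}{\|\rho\,\bn-\alpha\,\bx(\ell)\|}.
\end{equation}
Here $\ell$ is the inner mean anomaly, $r=\|\bx'\|=b\rho$, $\bn=\bx'/r$, $w=\mu/(1+\mu)$, and
\[
\nu=\mu,\quad b=\frac{\kappa^2(1+\mu)^2}{\mu^2(1+\mu+\kappa)}\quad(i=1);\qquad\qquad
\nu=0,\quad b=\frac{\kappa^2(1+\mu)^2}{\mu^2(1+\kappa)}\quad(i=2).
\]
In the notation of \cite{P}, $b=\beta$ or $b=\beta+\overline\beta$, respectively. We fix $i$ and $\mu$, and constants may depend on them. The function $W$ does not depend on $b$, which increases from $0$ to $\infty$ with $\kappa$. As in \cite{P}, solutions are considered only in the region
\[
\rho>\rho^*:=2\max\{1,\nu\},
\]
where the outer body cannot meet the inner orbits. In the plane, the reduction of rotations gives
\begin{equation}\label{Hplane}
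\Hs_i=\frac{R^2}2+\frac{(C-G)^2}{2r^2}+\frac1b\,W(\rho,G,g).
\end{equation}
Here $R$ is conjugate to $r$, $C$ is the total angular momentum, $G\in(-1,1)$ is the signed inner angular momentum, and $g$ is the angle from $\bn$ to the inner aphelion.

\begin{definition}
An arc of a solution performs {\it $N$ librations} if along it $|g|<\pi$ and $(G,g)\ne(0,0)$, and the polar angle of $(G,g)$ changes by at least $2\pi N$. A solution {\it librates forever} if it is defined for all $t\in\mathbb R$ and contains infinitely many disjoint librations both for $t>0$ and for $t<0$. We add ``in ${\rm U}$'' if $(G,g)$ stays in the set ${\rm U}$.
\end{definition}

\noindent
The main theorem of \cite{P} gives an open set of motions performing one libration near $(0,0)$, for $b$ in a window of large values, under three assumptions:
\begin{itemize}
\item[$A_1)$] the Hamiltonian is replaced by its $\ell$--average;
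\item[$A_2)$] the motion is planar;
\item[$A_3)$] the total angular momentum is zero.
\end{itemize}
It builds on \cite{P19,P20} and is reviewed, in the same form, in \cite{DDP22}. The case $C\ne0$ was explored numerically in \cite{DDP20}. The papers \cite{CP,DP} study the separatrix in the region where the orbits may cross, the first rigorously and for a finite time, the second numerically. We know of no proof that librations persist for all times, or that they exist without a large outer mass.

Our first result holds for all masses. For $i=1$, exchanging the names of the inner bodies replaces $\mu$ by $1/\mu$ and $g$ by $g+\pi$, so the condition $\mu\le1$ below is a choice of labels.

\begin{theorem}[All masses]\label{T1}
Let $\mu\le 1$ if $i=1$. There are a neighbourhood ${\rm U}_*$ of $(0,0)$, a constant $k>0$ and, for each neighbourhood ${\rm U}_0$ of $(0,0)$, a constant $K$, such that the following holds for every $b>0$.
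\begin{itemize}
\item[\rm(i)] For every $C\in\mathbb R$ and every $N$, a non--empty open set of initial data performs $N$ librations in ${\rm U}_0$.
\item[\rm(ii)] If $|C|\ge K(\sqrt b+1/b)$, then \eqref{Hplane} has a periodic solution which librates forever in ${\rm U}_0$.
\item[\rm(iii)] If $|C|\le k(\sqrt b+1/b)$, no solution librates forever in ${\rm U}_*$.
\end{itemize}
\end{theorem}

\noindent
Thus $\sqrt b+1/b$ is the exact order of the threshold, and $A_3)$ is an obstruction to perpetual librations.

For large $b$ we can follow a prescribed curve of any amplitude. The {\it unperturbed problem} is the flow of $W(\rho,\cdot,\cdot)$ with $\rho$ frozen. An {\it unperturbed curve} at $\rho$ is a regular closed level curve of this function in $\{|G|<1,\ |g|<\pi\}$, bounding a disc in which $(0,0)$ is the only critical point.\footnote{For $i=2$ these are level curves of the Euler integral, shown in \cite[Figure 1]{P}. For $i=1$ the terms of $W$ of order $\rho^{-2}$ cancel, see \eqref{infty}, so the curves are different, and the lower bound on the libration frequency in \cite[Section 5]{P} is available only for $i=2$. We do not use that section.} Let $h(J,\rho)$ be the value of $W$ on the curve which encloses the area $2\pi J$. We call this curve {\it radially stable} if
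\begin{equation}\label{sigma}
\sigma(J,\rho):=h_{\rho\rho}+3h_\rho/\rho>0 .
\end{equation}
This is the usual stability condition for circular orbits in the potential $h(J,\cdot)$. It holds for all small curves when $\rho\ge5$, and for curves of any fixed amplitude when $\rho$ is large (Lemma \ref{curves}).

\begin{theorem}[Large outer mass]\label{T2}
Let $\gamma_0$ be an unperturbed curve at any $\rho_0>\rho^*$, and ${\rm V}_0$ a neighbourhood of $\gamma_0$. There are $b_0$ and $k>0$ such that the following holds for every $b\ge b_0$.
\begin{itemize}
\item[\rm(i)] For $C=0$, a non--empty open set of initial data performs at least $k\sqrt b$ librations in ${\rm V}_0$. Conversely, for $\rho_1>\rho^*$, an arc with $C=0$ and $\rho\ge\rho_1$ performs at most $K(\rho_1)\sqrt b$ librations.
\item[\rm(ii)] For some $C$ of order $\sqrt b$, a periodic solution librates forever in ${\rm V}_0$.
\item[\rm(iii)] If $\gamma_0$ is radially stable then, for every $C$ in an interval of length $k\sqrt b$, there is a non--empty open set of initial data all of which librate forever in ${\rm V}_0$.
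\end{itemize}
\end{theorem}

\noindent
Next we drop $A_2)$, which addresses question ${\rm Q}_3)$ of \cite{P} in the librational region. Let $\bG$ and $\be$ be the angular momentum and the eccentricity vector of the inner ellipse, and $\bC=\bx'\times\by'+\bG$. In space we put $G=\bG\cdot\bC/\|\bC\|$, and let $g$ be the angle from the projection of $\bn$ to that of $-\be$ on the plane orthogonal to $\bC$.

\begin{theorem}[The spatial problem]\label{T3}
For every $\epsilon>0$ and all sufficiently large $b$, the spatial Hamiltonian \eqref{H} has a non--empty, bounded, open, invariant set on which $\|\bG\|+\|\be+\bn\|<\epsilon$. The solutions in this set which librate forever have positive measure.
\end{theorem}

\noindent
One would finally like to drop $A_1)$. In the regime which motivates the averaging, this is impossible.

\begin{theorem}[The non--averaged problem]\label{T4}
There is an absolute constant $\epsilon_0>0$ with the following property. Take a collisionless solution of the planar three--body problem, with any masses and any angular momentum. Let $a$, $e$, $G$, $g$ be the osculating elements of the relative motion of the first two bodies, and $r$ the distance of the third from their barycentre, without any rescaling. No libration takes place during a time interval on which the osculating orbit is elliptic and
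\begin{equation}\label{sep}
e\ge\frac12,\qquad \frac{1+\mu+\kappa}{1+\mu}\,\frac{a^3}{r^3}\le\epsilon_0 .
\end{equation}
\end{theorem}

\noindent
Two comments are in order. The first is on the meaning of the results. The last quantity in \eqref{sep} is the squared ratio of the outer to the inner Keplerian frequency. So Theorems \ref{T1}--\ref{T3}, like the theorem of \cite{P}, are statements on the averaged Hamiltonians, and do not transfer to the hierarchical regime of the true planar problem. There is no conflict with the almost--collision orbits of \cite{F,Z}, along which the outer body revolves much faster than the inner perihelion.

The second is on the method. In \cite{P} the radial motion is the fast one. Here the libration is fast and the radial motion is slow. This happens when $b$ is large, and also, for every $b$, when the outer body is near the inner aphelion, where the libration frequency diverges. The latter observation is the key to Theorem \ref{T1}. The remaining ideas are classical. Periodic orbits come from reversibility. Theorem \ref{T2}(iii) is an instance of Arnold's perpetual adiabatic invariance \cite{A}, which we derive from Moser's twist theorem after checking the twist. Theorem \ref{T3} uses the Lagrange--Dirichlet argument, and Theorem \ref{T4} a disconjugacy argument in the manner of de la Vall\'ee Poussin. The locking of an apsidal line to the direction of a perturber is known in astronomy as the evection resonance; see e.g.\ \cite{FFV}.

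\medskip\noindent
We leave three questions open.
\begin{itemize}
\item[${\rm Q}_1)$] We obtain open sets of perpetual librations only for large $b$. Do they form a null set for small $b$?
\item[${\rm Q}_2)$] Does a positive measure set of the spatial librations lie on invariant tori?
\item[${\rm Q}_3)$] Does the true problem have librations when \eqref{sep} fails?
\end{itemize}
Section \ref{review} collects the known facts that we use. Section \ref{potential} studies $W$, in particular near $\rho=2$. Section \ref{tools} contains the dynamical tools, and Section \ref{proofs} the proofs of the four theorems. The twist is computed in Appendix \ref{app}. Below, $K$ denotes constants which may change from line to line, and subscripts $\rho$, $G$, $g$, $J$, \dots\ denote partial derivatives.

\section{Review of known results}\label{review}

\subsection{Coordinates}
With $L=C-G$, the equations of \eqref{Hplane} are
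\begin{equation}\label{eq}
\dot G=-\frac{W_g}b,\qquad \dot g=\frac{W_G}b-\frac L{r^2},\qquad \dot r=R,\qquad \dot R=\frac{L^2}{r^3}-\frac{W_\rho}{b^2}.
\end{equation}
We put $e=\sqrt{1-G^2}$, $X=e\cos g$, $Y=e\sin g$. Then $(X,Y,G)$ lies on the unit sphere, whose area form is $dG\wedge dg$.

In space the inner ellipses, segments included, form the compact symplectic manifold
\[
\mathcal S=\{(\bG,\be):\ \bG\cdot\be=0,\ \|\bG\|^2+\|\be\|^2=1\}\simeq S^2\times S^2;
\]
see \cite{M70}. The phase space of \eqref{H} is an open subset of $\mathbb R^6\times\mathcal S$, the vector $\bC$ is conserved, and the planar problem is an invariant submanifold. If $\xi$ is the eccentric anomaly, $e=\|\be\|>0$ and $\mathbf P=\be/e$, then
\begin{equation}\label{ellipse}
\bx=(\cos\xi-e)\,\mathbf P+\sin\xi\;\bG\times\mathbf P,\qquad d\ell=(1-e\cos\xi)\,d\xi .
\end{equation}
Hence $W$ is real--analytic for $\rho>\rho^*$ and $e>0$, also at $\bG=0$.

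\subsection{Renormalizable integrability}
The following formula is \cite[Proposition 3.1]{P}, with $\varepsilon=\alpha/\rho$ and $x=1-\cos\xi$. It expresses the renormalizable integrability discovered in \cite{P19}.

\begin{proposition}[\cite{P}]
In the plane, for $\rho>2|\alpha|$,
\begin{equation}\label{RI}
u_\alpha=\int_0^2\frac{d\mathsf m}{\sqrt{Q_\alpha}},\qquad
Q_\alpha=(\rho-\alpha x)^2+2\alpha x\big(\rho(1-X)-\alpha G^2\big),\qquad
d\mathsf m=\frac1\pi\sqrt{\frac x{2-x}}\,dx .
\end{equation}
\end{proposition}

\noindent
The measure $\mathsf m$ has mass $1$ and first two moments $3/2$ and $5/2$. By \eqref{RI}, $W$ is even in $G$ and in $g$. So \eqref{eq} is invariant under $(C,G,g)\to-(C,G,g)$, and we may assume $C\ge0$. It is also reversible under $(t,g,R)\to-(t,g,R)$.

\subsection{The small twist theorem}
\begin{theorem}[{\cite[Theorem 3]{M62}}]\label{moser}
Let $\omega$ be real--analytic on $[I_1,I_2]$, with $\omega'\neq0$. There are $n\in\mathbb N$ and $\epsilon>0$ such that the following holds for all $0<\chi\le1$. Suppose that the map
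\[
(I,\theta)\mapsto\big(I+\chi f_1(I,\theta),\ \theta+\chi\,\omega(I)+\chi f_2(I,\theta)\big),\qquad (I,\theta)\in[I_1,I_2]\times\mathbb T,
\]
satisfies $\|f_1\|_{C^n}+\|f_2\|_{C^n}<\epsilon$, and that every closed curve which is a graph over $\mathbb T$ meets its image. Then the map has an invariant closed curve which is a graph over $\mathbb T$ and lies in the annulus.
\end{theorem}

\section{A closer look at the averaged potential}\label{potential}

\subsection{The unperturbed curves}

\begin{lemma}\label{attr}
For $\rho>2|\alpha|$ we have $-\partial_\rho u_\alpha\ge1/(4\rho^2)$. Hence $W_\rho\ge1/(4\rho^2)$ for $\rho>\rho^*$.
\end{lemma}
\begin{proof}
Let $s=\|\alpha\bx\|/\rho<1$ and $y=\|\bn-\alpha\bx/\rho\|\le1+s$. Then
\[
-\rho^2\,\partial_\rho\frac1{\|\rho\bn-\alpha\bx\|}=\frac1{2y}+\frac{1-s^2}{2y^3}\ge\frac1{(1+s)^2}\ge\frac14 .\qedhere
\]
\end{proof}

\noindent
{\it Large distances.} For $\rho>2|\alpha|$ and $X^2+G^2\le1$ we have $|\rho X+\alpha G^2|\le\rho$, so $Q_\alpha\ge(\rho-|\alpha|x)^2$. Therefore $W=\widetilde W(\rho,X,G)$, where $\widetilde W$ is even in $G$ and analytic in $(1/\rho,X,G)$, up to $1/\rho=0$. Expand \eqref{RI}, and use that $(1-w)\nu$ equals $w$ for $i=1$ and $0$ for $i=2$. With $\mathsf q=\frac14(15X^2+6G^2-5)$, we get
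\begin{equation}\label{infty}
W=-\frac1\rho-\frac{w(1+\nu)\,\mathsf q}{\rho^3}+O(\rho^{-4})\quad(i=1),\qquad
W=-\frac1\rho-\frac{3wX}{2\rho^2}-\frac{w\,\mathsf q}{\rho^3}+O(\rho^{-4})\quad(i=2).
\end{equation}
In particular, for $\rho\ge\rho_1>\rho^*$,
\begin{equation}\label{far}
|\widetilde W_X|\le\frac K{\rho^2},\quad |\widetilde W_G|\le \frac{K|G|}{\rho^2};\qquad\qquad
|W_g|\le \frac{K|g|}{\rho^2},\quad |W_G|\le \frac{K|G|}{\rho^2}\quad\text{if }|G|\le\tfrac12 .
\end{equation}
We call {\it limit curves} the closed level curves about $(0,0)$ of $\mathsf q$, with values in $(\frac14,\frac52)$, if $i=1$, and of $X$, with values in $(0,1)$, if $i=2$.

\medskip\noindent
{\it Small amplitudes.} We have $\frac1\pi\int_0^2\frac{dx}{\sqrt{x(2-x)}\,(\rho-\alpha x)}=(\rho(\rho-2\alpha))^{-1/2}$. Differentiating in $\alpha$ gives
\[
\int\frac{d\mathsf m}{(\rho-\alpha x)^2}=\rho^{-1/2}(\rho-2\alpha)^{-3/2},\qquad
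\int\frac{x\dm}{(\rho-\alpha x)^3}=\tfrac32\rho^{-1/2}(\rho-2\alpha)^{-5/2}.
\]
Also $\rho(1-X)-\alpha G^2=\frac12\big(\rho g^2+(\rho-2\alpha)G^2\big)+O_4$. So \eqref{RI} yields
\begin{align}
W_\rho(\rho,0,0)&=\rho^{-1/2}\big[w(\rho-2)^{-3/2}+(1-w)(\rho+2\nu)^{-3/2}\big],\label{axis}\\
W(\rho,G,g)&=W(\rho,0,0)+Ag^2+BG^2+O_4,\label{hess}
\end{align}
where
\[
A=\frac{3\sqrt\rho}4\Big[\frac w{(\rho-2)^{5/2}}-\frac{(1-w)\nu}{(\rho+2\nu)^{5/2}}\Big],\qquad
B=\frac3{4\sqrt\rho}\Big[\frac w{(\rho-2)^{3/2}}-\frac{(1-w)\nu}{(\rho+2\nu)^{3/2}}\Big].
\]
Both are positive, so $(0,0)$ is a non--degenerate minimum. The frequency $2\sqrt{AB}$ diverges as $\rho\to2$.

\begin{lemma}\label{curves}
The set $\mathcal D$ of the pairs $(J,\rho)$ which correspond to unperturbed curves is open and connected. The function $h$ is analytic on $\mathcal D$ and extends analytically to $J=0$. If $T$ is the period of a curve and $\langle\cdot\rangle$ the time average on it, then
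\begin{equation}\label{hJ}
h_J=2\pi/T,\qquad h_\rho=\langle W_\rho\rangle>0 .
\end{equation}
Each curve is symmetric in both axes and meets $\{g=0\}$ in exactly two points, transversally. Moreover:
\begin{itemize}
\item[\rm(a)] if $\rho\ge5$, all sufficiently small curves are radially stable;
\item[\rm(b)] each limit curve is the limit, as $\rho\to\infty$, of radially stable curves with the same $J$.
\end{itemize}
\end{lemma}
\begin{proof}
The disc bounded by an unperturbed curve is a component of a sublevel set, and is foliated by unperturbed curves about the minimum. Such discs are nested, so a curve is determined by $(J,\rho)$. It persists under small changes of $\rho$ and of the level. Thus $\mathcal D$ is open, and its section at each $\rho>\rho^*$ is a non--empty interval with left endpoint $0$. So $\mathcal D$ is connected.

The enclosed area is an analytic function of the level and of $\rho$, with derivatives $T$ and $-T\langle W_\rho\rangle$. This gives \eqref{hJ}. By the analytic Morse lemma with parameters, $h$ is analytic up to $J=0$, and $h(0,\rho)=W(\rho,0,0)$. The symmetry follows from the uniqueness of the curve. The reflection $g\to-g$ reverses the orientation of the curve, so it has two fixed points on it. At these points $W_g=0$, hence $W_G\ne0$.

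By \eqref{axis},
\[
\rho^3\sigma(0,\rho)=\partial_\rho\big(\rho^3W_\rho(\rho,0,0)\big)=\rho^{3/2}\Big[\frac{w(\rho-5)}{(\rho-2)^{5/2}}+\frac{(1-w)(\rho+5\nu)}{(\rho+2\nu)^{5/2}}\Big],
\]
which gives (a). For (b), let $n=3$ if $i=1$ and $n=2$ if $i=2$. By \eqref{infty}, $\rho^n(W+1/\rho)$ is analytic at $1/\rho=0$, where it is a negative multiple of $\mathsf q$ or of $X$. So the limit curve persists, and $\rho^n(h+1/\rho)$ is analytic in $(J,1/\rho)$ near $1/\rho=0$. Hence $\sigma=\rho^{-3}+O(\rho^{-4})$.
\end{proof}

\subsection{Near the aphelion}
In this subsection $\nu\le1$, so that $\rho^*=2$. Let $|G|,|g|\le\frac12$. Then $Q_{-\nu}\ge\rho^2$ for $\rho\ge2$, so $u_{-\nu}$ is analytic up to $\rho=2$. For $u_1$ we put $d=\rho-2$ and $s=2-x$, and write
\begin{equation}\label{Z}
Q_1=(d+s)^2+2xZ,\qquad Z=\rho(1-X)-G^2=d(1-X)+(1-e)^2+2e(1-\cos g).
\end{equation}

\begin{lemma}\label{uniform}
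There is $K_0$ such that, for all $\rho>2$ and $|G|,|g|\le\frac12$,
\[
|W_g|\le K_0W_\rho,\qquad |W_G|\le K_0|G|\,W_\rho,\qquad |W_G|\le K_0\,\rho^{-2/3}\,W_\rho^{2/3}.
\]
\end{lemma}
\begin{proof}
For $\rho\ge3$, use \eqref{far} and Lemma \ref{attr}. Let $0<d\le1$ and $\Delta=d+G^2+|g|<2$. By \eqref{Z}, $d^2+Z$ is comparable with $\Delta^2$. Hence $Q_1$ is comparable with $(\Delta+s)^2$: for $s\le1$ because $x\ge1$, and for $s\ge1$ because both are comparable with $1$. Since $d\mathsf m=\frac1\pi\sqrt{(2-s)/s}\,ds$, we obtain
\begin{align*}
-\partial_\rho u_1&=\int\frac{d+s+x(1-X)}{Q_1^{3/2}}\dm\ge\frac1K\int_0^{\Delta/2}\frac{s^{1/2}\,ds}{(\Delta+s)^3}\ge\frac{\Delta^{-3/2}}K,\\
\int\frac{x\dm}{Q_1^{3/2}}&\le K\int_0^\infty\frac{s^{-1/2}\,ds}{(\Delta+s)^3}\le K\Delta^{-5/2}.
\end{align*}
The derivatives of $u_1$ in $g$ and $G$ are the last integral on the left multiplied by $-Z_g$ and $-Z_G$, and
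\[
|Z_g|=\rho e|\sin g|\le K\Delta,\qquad |Z_G|=\frac{|G|}e\,\big|d\cos g+2(\cos g-e)\big|\le K|G|\Delta .
\]
The term $u_{-\nu}$ is analytic, even in $G$, and contributes positively to $W_\rho$. Therefore
\[
W_\rho\ge\Delta^{-3/2}/K,\qquad |W_g|\le K\Delta^{-3/2},\qquad |W_G|\le K|G|\Delta^{-3/2}\le K\Delta^{-1}.\qedhere
\]
\end{proof}

\noindent
For $\delta>0$ define
\begin{equation}\label{Wdelta}
W^\delta(z,G,g):=\delta\,W(2+\delta^2z,\ \delta G,\ \delta^2g).
\end{equation}

\begin{lemma}\label{blow}
As $\delta\to0$, the function $W^\delta$ converges with all its derivatives, uniformly on compact subsets of $\{z>0\}$, to
\[
W^0(z,G,g)=-\frac{\sqrt2\,w}\pi\int_0^\infty\frac{ds}{\sqrt s\,\sqrt{(z+s)^2+2zG^2+G^4+4g^2}} .
\]
We have $W^0_z>0$. The non--constant orbits of $W^0(z,\cdot,\cdot)$ are the ovals $2zG^2+G^4+4g^2={\rm const}>0$.
\end{lemma}
\begin{proof}
The contribution of $u_{-\nu}$ tends to zero because of the factor $\delta$. By \eqref{Z}, the function $Z^\delta:=\delta^{-4}Z(2+\delta^2z,\delta G,\delta^2g)\ge0$ is analytic at $\delta=0$, where it equals $zG^2/2+G^4/4+g^2$. Replacing $s$ by $\delta^2s$ in \eqref{RI} gives
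\[
\delta u_1=\frac1\pi\int_0^{2/\delta^2}\frac{\sqrt{2-\delta^2s}\;ds}{\sqrt s\,\sqrt{(z+s)^2+2(2-\delta^2s)Z^\delta}} .
\]
On a compact set, the integrand and each of its derivatives in $(z,G,g)$ are bounded by $Ks^{-1/2}(1+s)^{-1}$. Dominated convergence proves the first claim. The others are read off from the formula for $W^0$.
\end{proof}

\section{Set up and analytic tools}\label{tools}

One rescaling covers both regimes. Given $\delta>0$, replace $(G,g)$ by $(\delta G,\delta^2g)$, which does not change the quadrants and hence the number of turns about the origin, and put
\begin{equation}\label{scaling}
\rho=2+\delta^2z,\qquad R=\frac{\delta P}b,\qquad t=b\delta^4\tau,\qquad \chi=\sqrt{\frac\delta b},\qquad \lambda=\frac{\delta^{3/2}C}{\sqrt b}.
\end{equation}
With $W^\delta$ as in \eqref{Wdelta} and $\mathcal L=\lambda-\chi\delta^2G$, the equations \eqref{eq} become
\begin{equation}\label{S}
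G'=-W^\delta_g,\qquad g'=W^\delta_G-\frac{\chi\mathcal L}{\rho^2},\qquad z'=\chi^2\delta^2P,\qquad P'=\frac{\mathcal L^2}{\rho^3}-W^\delta_z .
\end{equation}
We regard $\delta$, $\chi$, $\lambda$ as independent parameters. We call \eqref{S} {\it frozen} when $\chi=0$ and $\delta=\delta_0\in\{0,1\}$; the value $\delta_0=0$ is used only if $\nu\le1$. In the frozen system $z$ is constant and $(G,g)$ follows the flow of $W^{\delta_0}$. By Lemma \ref{blow}, the solutions of \eqref{S} depend continuously on the data and on the parameters, up to the frozen values.

For $\delta=1$ we have $\chi=b^{-1/2}$ and $\lambda=\chi C$. With $p=\chi P=\sqrt b\,R$, the system reads
\begin{equation}\label{S1}
G'=-W_g,\qquad g'=W_G-\frac{\chi\mathcal L}{\rho^2},\qquad \rho'=\chi p,\qquad p'=\chi\Big(\frac{\mathcal L^2}{\rho^3}-W_\rho\Big),
\end{equation}
and it has the first integral $\mathsf H=b\Hs_i=p^2/2+\mathcal L^2/(2\rho^2)+W$.

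\subsection{Periodic librations}
Let $\gamma_0$ be an unperturbed curve at $\rho_0=2+z_0$ if $\delta_0=1$. If $\delta_0=0$, let it be an oval of $W^0(z_0,\cdot,\cdot)$, and put $\rho_0=2$. Let $T$ be its period and $(G_0,0)$ its point with $g=0$, $G_0>0$. Define $\lambda_0>0$ by
\begin{equation}\label{lambda0}
\lambda_0^2=\rho_0^3\,\langle W_z^{\delta_0}\rangle .
\end{equation}

\begin{proposition}\label{shoot}
For every small $\epsilon>0$ there is $\epsilon'>0$ with the following property. Let $\delta(\lambda)$ and $\chi(\lambda)$ be positive continuous functions on $[\lambda_0-\epsilon,\lambda_0+\epsilon]$, with $|\delta-\delta_0|+\chi<\epsilon'$. Then, for some $\lambda$ in this interval, the system \eqref{S} with parameters $(\delta(\lambda),\chi(\lambda),\lambda)$ has a periodic solution performing one libration per period. Along it $(G,g)$ is within $\epsilon$ of $\gamma_0$, $|z-z_0|<\epsilon$ and $|P|\le K(\gamma_0)$.
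\end{proposition}
\begin{proof}
Start at $(G,g,z,P)=(G_0,0,z_0,0)$. In the frozen system, the first return to $\{g=0\}$ takes place at $\tau=T/2$ and is transversal. So for small $\epsilon'$ the first return exists, and the value $\Pi(\delta,\chi,\lambda)$ of $P$ at that time is continuous. Since $W^{\delta_0}_z$ is even in $g$, its mean on this half of $\gamma_0$ equals its mean on $\gamma_0$. Hence
\[
\Pi(\delta_0,0,\lambda)=\frac T{2\rho_0^3}\,(\lambda^2-\lambda_0^2).
\]
For small $\epsilon'$, the function $\lambda\mapsto\Pi(\delta(\lambda),\chi(\lambda),\lambda)$ has opposite signs at $\lambda_0\pm\epsilon$, so it has a zero. The corresponding solution meets twice the fixed set $\{g=P=0\}$ of the reversing symmetry $(g,P)\to-(g,P)$. It is therefore periodic, with period twice the return time. Over one period it is uniformly close to the frozen solution, which gives the other claims.
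\end{proof}

\subsection{Trapping}
Now let $\delta=1$, and let $\gamma_0$ be radially stable, with parameters $(J_0,\rho_0)$. By \eqref{hJ}, $\lambda_0^2=\rho_0^3h_\rho(J_0,\rho_0)$. Put $\mathsf H_0=\lambda_0^2/(2\rho_0^2)+h(J_0,\rho_0)$, and define $\mathcal J(p,\rho)$, near $(0,\rho_0)$ and with values near $J_0$, by
\begin{equation}\label{calJ}
\frac{p^2}2+\frac{\lambda_0^2}{2\rho^2}+h(\mathcal J,\rho)=\mathsf H_0 .
\end{equation}
Since $h_J>0$ and $\sigma>0$, the function $\mathcal J$ has a non--degenerate maximum at $(0,\rho_0)$. Let $(I,\theta)$ be its action--angle coordinates, so that $\mathcal J=\mathsf j(I)$ with $\mathsf j$ analytic at $I=0$. We say that $\gamma_0$ {\it has twist} if $\mathsf j''(0)\ne0$.

\begin{proposition}\label{twist}
The curves with twist are dense among the radially stable ones, in the topology of $\mathcal D$.
\end{proposition}

\noindent
The proof is in Appendix \ref{app}.

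\begin{proposition}\label{trap}
Let $\gamma_0$ be radially stable and have twist, and let ${\rm V}_0$ be a neighbourhood of it. There is $\epsilon>0$ such that, for $0<\chi<\epsilon$ and $|\lambda-\lambda_0|<\epsilon$, the system \eqref{S1} has a non--empty open set of initial data which librate forever in ${\rm V}_0$.
\end{proposition}
\begin{proof}
Let $\Sigma$ be a small piece of $\{g=0\}$ about $(p,\rho,G)=(0,\rho_0,G_0)$. Since $W_G\neq0$ there, $(p,\rho,\mathsf H)$ are coordinates on $\Sigma$ for small $\chi$. On each level of $\mathsf H$, the first return to $\Sigma$ is an embedding $\Psi$ of a fixed disc about $(0,\rho_0)$ into the $(p,\rho)$--plane. It is analytic in $(p,\rho,\mathsf H,\lambda,\chi)$. It preserves $dp\wedge d\rho$, because on $\Sigma$ the symplectic form is a constant multiple of this form.

For $\chi=0$ the map $\Psi$ is the identity. By \eqref{S1}, \eqref{hJ} and \eqref{calJ}, at $(\mathsf H,\lambda,\chi)=(\mathsf H_0,\lambda_0,0)$ we have
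\[
\partial_\chi\Psi=T\Big(\frac{\lambda_0^2}{\rho^3}-h_\rho,\ p\Big)=2\pi\,(\mathcal J_\rho,\,-\mathcal J_p),
\]
where $T$ and $h_\rho$ are evaluated at $(\mathcal J,\rho)$. This is the Hamiltonian vector field of $-2\pi\mathcal J$.

Fix $0<I_1<I_2$ so small that $\mathsf j''\neq0$ on $[0,I_2]$ and that, for small $\epsilon$, the arcs from $\{I\le I_2\}$ to the next return stay in ${\rm V}_0$ and follow one turn of $\gamma_0$. If $\chi$, $|\lambda-\lambda_0|$ and $|\mathsf H-\mathsf H_0|$ are less than $\epsilon$, then on $I_1\le I\le I_2$
\[
\Psi(I,\theta)=\big(I+\chi\,O(\epsilon),\ \theta-2\pi\chi\,\mathsf j'(I)+\chi\,O(\epsilon)\big),
\]
with the errors measured in any fixed $C^n$ norm. A graph over $\mathbb T$ in this annulus and its image bound discs of equal area, both containing $(0,\rho_0)$. So the two curves intersect. For small $\epsilon$, Theorem \ref{moser} gives an invariant curve on each of these levels of $\mathsf H$, and $\Psi$ maps the disc bounded by it onto itself.

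Thus each point of $\Sigma$ with $I<I_1$ and $|\mathsf H-\mathsf H_0|<\epsilon$ has all its past and future iterates in $\{I\le I_2\}$, and librates forever in ${\rm V}_0$. The flow is transversal to $\Sigma$, so the union of these orbits is open.
\end{proof}

\subsection{A single passage}
\begin{lemma}\label{pass}
Let $M>0$, and let $r(t)>0$ satisfy $\ddot r\le-M/(2r^2)$ on a compact interval, with minimum $r_*$. Then $\int dt/r^2\le4/\sqrt{Mr_*}$.
\end{lemma}
\begin{proof}
Since $r$ is strictly concave, there are at most two intervals of monotonicity. On one where $r$ increases from $r_1$ to $r_2$, the function $\dot r^2-M/r$ does not increase. So $\dot r^2\ge M(1/r-1/r_2)$, and
\[
\int\frac{dt}{r^2}\le\int_{r_1}^{r_2}\frac{dr}{r^2\sqrt{M(1/r-1/r_2)}}\le\frac2{\sqrt{Mr_1}} .
\]
For the other interval, reverse time.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

\subsection{Proof of Theorem \ref{T1}}
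Here $\nu\le1$, and we take $C\ge0$. For (i) and (ii) we use $\delta_0=0$, $z_0=1$, and a fixed oval $\gamma_0$ of $W^0$. For small $\delta$, the map $(G,g)\to(\delta G,\delta^2g)$ sends a neighbourhood of $\gamma_0$ into ${\rm U}_0$.

\medskip\noindent
(i) Fix $b$ and $C$, and let $\delta\to0$ in \eqref{scaling}. Then $\chi\to0$ and $\lambda\to0$. The frozen solution starting on $\gamma_0$ makes $N+1$ turns in the time $(N+1)T$. By continuous dependence, for small $\delta$ all nearby initial data perform at least $N$ librations near $\gamma_0$, with $z>0$.

\medskip\noindent
(ii) Given $b$ and $C$, solve the last two relations in \eqref{scaling} for $\delta$ and $\chi$:
\[
\delta(\lambda)=\Big(\frac{\lambda\sqrt b}C\Big)^{2/3},\qquad \chi(\lambda)=\Big(\frac\lambda{bC}\Big)^{1/3}.
\]
If $C\ge K(\sqrt b+1/b)$ with $K$ large, both are as small as we wish on $[\lambda_0-\epsilon,\lambda_0+\epsilon]$, uniformly in $b$. Proposition \ref{shoot} gives a periodic solution for some $\lambda$. Whatever this $\lambda$ is, the solution corresponds to the given $b$ and $C$.

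\medskip\noindent
(iii) Let $K_0\ge1$ be as in Lemma \ref{uniform}, and ${\rm U}_*=\{|G|,|g|<1/(4K_0)\}$. For small $k$, the inequality $C\le k(\sqrt b+1/b)$ implies one of
\[
{\rm(a)}\ \ C\le2,\qquad\qquad{\rm(b)}\ \ C\ge2\ \text{ and }\ bC\le(4K_0)^{-3},\qquad\qquad{\rm(c)}\ \ C+1\le\sqrt b/2 .
\]
In each case we exhibit a function $S$, with $S-R$ bounded, such that
\begin{equation}\label{lyap}
b^2\dot S\le-\tfrac12W_\rho\qquad\text{for }(G,g)\in{\rm U}_*,\ \rho>2 .
\end{equation}
In case (a), let $S=R+Lg/(2b)$. By \eqref{eq},
\[
b^2\dot S=\frac{L^2}{b\rho^2}\Big(\frac1\rho-\frac12\Big)+\frac12\,(gW_g+LW_G)-W_\rho .
\]
The first term is non--positive. Since $|L|\le3$, Lemma \ref{uniform} gives $|gW_g+LW_G|\le W_\rho$.

In case (b), let $S=R+2Cg/b$. Since $C/2\le L\le2C$ and $\rho>2$,
\[
b^2\dot S=\frac{L^2}{b\rho^3}-\frac{2CL}{b\rho^2}+2CW_G-W_\rho\le-\frac{C^2}{2b\rho^2}+2C|W_G|-W_\rho .
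\]
The third inequality of Lemma \ref{uniform} gives
\[
2C|W_G|\le2K_0(bC)^{1/3}\Big(\frac{C^2}{b\rho^2}\Big)^{1/3}W_\rho^{2/3}\le\frac12\Big(\frac{C^2}{b\rho^2}+W_\rho\Big).
\]

In case (c), let $S=R$. Then $L^2/(b\rho^3)\le1/(8\rho^2)\le W_\rho/2$ by Lemma \ref{attr}. This proves \eqref{lyap}.

Now take a solution which stays in ${\rm U}_*$ for all $t\ge0$. By \eqref{lyap} and Lemma \ref{attr}, $\dot S\le-1/(8r^2)$. If $\int_0^\infty dt/r^2$ diverged, $\dot r=R$ would tend to $-\infty$, which is impossible. So the integral converges. Since $\dot r$ is bounded above, this forces $r\to\infty$. By \eqref{eq} and \eqref{far}, for large $t$,
\[
|\dot G|\le K|g|/r^2,\qquad |\dot g+C/r^2|\le K|G|/r^2,
\]
where now $K$ may depend on $b$. Hence $(G,g)$ has a limit. If the limit is not the origin, the polar angle converges. If it is the origin and $C\neq0$, then $g$ is eventually strictly monotone, whereas $g$ vanishes twice in each libration. If $C=0$, the derivative of the polar angle is $O(r^{-2})$, hence integrable. In all cases there are only finitely many disjoint librations for $t>0$. \qed

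\subsection{Proof of Theorem \ref{T2}}
We use \eqref{S1}, with $\chi=b^{-1/2}$ and $C=\lambda\sqrt b$.

\medskip\noindent
(i) Let $\lambda=0$. Near $\{p=0,\ \rho=\rho_0\}\times\gamma_0$, take as coordinates $p$, $\rho$, $W$ and an angle along the unperturbed curves. Fix a small tube about this circle, on which $(G,g)\in{\rm V}_0\setminus\{(0,0)\}$. In the tube $p'$, $\rho'$ and $W'$ are $O(\chi)$, while for small $\chi$ the speed of the angle is bounded away from zero. An orbit starting in the tube of half the size therefore stays in the tube for a time at least $1/(K\chi)$. During this time it performs at least $k\sqrt b$ librations.

For the upper bound, let $b\ge4$. Since $G^2\le1\le r/8$, Lemma \ref{attr} gives $\ddot r\le-1/(8r^2)$. By Lemma \ref{pass}, $\int dt/r^2\le8/\sqrt{2b}$ on any arc. In the variables $(X,Y,G)$, the equations \eqref{eq} with $C=0$ give
\[
\dot G=\frac{Y\widetilde W_X}b,\qquad \dot Y=\frac{X\widetilde W_G-G\widetilde W_X}b+\frac{XG}{r^2}.
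\]
By \eqref{far}, $|\dot G|+|\dot Y|\le Kb\,(|G|+|Y|)/r^2$. So the polar angle of $(G,Y)$ varies by at most $K\sqrt b$. For $|g|<\pi$ the points $(G,Y)$ and $(G,g)$ lie in the same quadrant, and the bound follows.

\medskip\noindent
(ii) Apply Proposition \ref{shoot} with the constant functions $\delta=\delta_0=1$ and $\chi=b^{-1/2}$.

\medskip\noindent
(iii) By Proposition \ref{twist}, ${\rm V}_0$ is a neighbourhood of a radially stable curve with twist. Apply Proposition \ref{trap} to that curve. The interval $|\lambda-\lambda_0|<\epsilon$ corresponds to an interval of values of $C$ of length $2\epsilon\sqrt b$. \qed

\subsection{Proof of Theorem \ref{T3}}
Let $\chi=b^{-1/2}$ and $p=\sqrt b\,R$. Since $\bx'\times\by'=\bC-\bG$,
\[
b\Hs_i=\frac{p^2}2+\frac{\|\chi\bC-\chi\bG\|^2}{2\rho^2}+W .
\]
Fix $\rho_0>\max\{5,\rho^*\}$, let $\lambda_*=(\rho_0^3W_\rho(\rho_0,0,0))^{1/2}$, and put
\[
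\mathsf K=\frac{p^2}2+\frac{\lambda_*^2}{2\rho^2}+W,\qquad \mathsf d=|p|+|\rho-\rho_0|+\|\bG\|+\|\be+\bn\| .
\]
For fixed $\bn$, the components $\bG_\perp$, $\be_\perp$ orthogonal to $\bn$ are coordinates on $\mathcal S$ near $(0,-\bn)$. The function $W$ is invariant under rotations about $\bn$. It is also invariant under $\bG\to-\bG$, which only reverses the sense of the ellipse. So its Taylor expansion in these coordinates has no linear term, and its quadratic part is a combination of $\|\be_\perp\|^2$ and $\|\bG_\perp\|^2$. Restriction to the plane shows that this combination is $A\|\be_\perp\|^2+B\|\bG_\perp\|^2$, with $A,B>0$ as in \eqref{hess}. At $\mathsf d=0$ we also have $\mathsf K_\rho=0$ and $\mathsf K_{\rho\rho}=\sigma(0,\rho_0)>0$. Thus, for each $\bn$, $\mathsf K$ has a non--degenerate minimum $\mathsf K_*$ at $\mathsf d=0$, and by rotation invariance nothing here depends on $\bn$.

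After decreasing $\epsilon$, we find $\eta>0$ such that $\mathsf K\ge\mathsf K_*+3\eta$ on $\{\mathsf d=\epsilon\}$. Choose $\eta'>0$ so that $|b\Hs_i-\mathsf K|<\eta$ whenever $\mathsf d\le\epsilon$, $\chi<\eta'$ and $\big|\chi\|\bC\|-\lambda_*\big|<\eta'$. For $\chi<\eta'$, let
\[
\mathcal O=\Big\{\mathsf d<\epsilon,\quad b\Hs_i<\mathsf K_*+2\eta,\quad \big|\chi\|\bC\|-\lambda_*\big|<\eta'\Big\}.
\]
This set is open and bounded. It is invariant, because $\Hs_i$ and $\bC$ are conserved and no orbit can reach $\{\mathsf d=\epsilon\}$. For large $b$ the angle $g$ is well defined on $\mathcal O$, since $|\bn\cdot\bC|=|\bn\cdot\bG|<\epsilon$, while $\|\bC\|$ is of order $\sqrt b$.

Take a small unperturbed curve at $\rho_0$, so that $\lambda_0$ in \eqref{lambda0} is close to $\lambda_*$. For large $b$, the planar solution given by Proposition \ref{shoot} lies in $\mathcal O$. Choose a time $T_1$ in which it makes two turns. By continuity, there is a non--empty open set $\mathcal O_1\subset\mathcal O$ of spatial data which perform a libration during $[0,T_1]$. The flow preserves the Liouville measure, which is finite on $\mathcal O$. By Poincar\'e's recurrence theorem, almost every point of $\mathcal O_1$ returns to $\mathcal O_1$ at arbitrarily large positive and negative times. All these points librate forever. \qed

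\subsection{Proof of Theorem \ref{T4}}
In this proof the constants $K$ are absolute. Choose units in which the masses are $1-w$, $w$ and $M-1$, so that the second condition in \eqref{sep} reads $Ma^3\le\epsilon_0r^3$. Let $\bx$, $\bx'$ be the unscaled Jacobi vectors, $\mathbf A_0=\bx'+w\bx$ and $\mathbf A_1=\bx'-(1-w)\bx$. Newton's equations are
\[
\ddot\bx=-\frac{\bx}{\|\bx\|^3}+\mathbf f,\qquad
\mathbf f=(M-1)\Big(\frac{\mathbf A_1}{\|\mathbf A_1\|^3}-\frac{\mathbf A_0}{\|\mathbf A_0\|^3}\Big),\qquad
\ddot\bx'=-M\Big(\frac{w\,\mathbf A_1}{\|\mathbf A_1\|^3}+\frac{(1-w)\mathbf A_0}{\|\mathbf A_0\|^3}\Big).
\]
Let $G=\bx\times\dot\bx$ and $L=\bx'\times\dot\bx'$, regarded as scalars, and let $\varpi$ be the polar angle of $\be$. Then $\dot g=\dot\varpi-L/r^2$. Put
\[
\Gamma=G/\sqrt a\in[-1,1],\qquad s=\min\{1,\ |g|+|\Gamma|\},\qquad \Omega=Ma^{3/2}/r^3 .
\]

\noindent
{\it Step 1: pointwise bounds.} We have $\|\bx\|\le2a\le2\epsilon_0^{1/3}r$ and $\|\bx\|\,\|\dot\bx\|\le\sqrt a$. Formula \eqref{ellipse}, scaled by $a$, gives $|\bx\times\bx'|\le2ars$. For small $\epsilon_0$, the quantity $\mathsf D=\|\mathbf A_1\|^{-3}-\|\mathbf A_0\|^{-3}$ satisfies $|\mathsf D|\le K\|\bx\|/r^4$, and $\|\mathbf f\|\le KM\|\bx\|/r^3$. The equations of variation are
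\[
\dot a=2a^2\,\dot\bx\cdot\mathbf f,\qquad \dot G=(M-1)\,\mathsf D\;\bx\times\bx',\qquad
\dot\be=\mathbf f\times\bG+\dot\bx\times\dot\bG,\qquad \dot L=Mw(1-w)\,\mathsf D\;\bx'\times\bx .
\]
Since $e\ge1/2$ and $|\Gamma|\le s$, they imply
\begin{equation}\label{gauss}
|\dot a|\le K\Omega a,\qquad |\dot\Gamma|+|\dot\varpi|\le K\Omega s,\qquad |\dot L|\le K\sqrt a\,\Omega s .
\end{equation}
Moreover, for small $\epsilon_0$,
\begin{equation}\label{radial}
\ddot r\le\frac{L^2}{r^3}-\frac{3M}{4r^2}.
\end{equation}

\noindent
{\it Step 2: the outer body makes a single passage.} Suppose that a libration takes place on a compact interval $\mathcal I$, and let $s^*=\max_{\mathcal I}s>0$. On $\mathcal I$, the function $\Gamma$ has a zero and $g$ has two. So $\dot g(t_0)=0$ for some $t_0\in\mathcal I$. Denote by $a_0$, $r_0$ the values at $t_0$. By \eqref{gauss},
\begin{equation}\label{L0}
|L(t_0)|=r_0^2\,|\dot\varpi(t_0)|\le KMa_0^{3/2}s^*/r_0\le K\sqrt{\epsilon_0Mr_0}.
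\end{equation}
Let $\mathcal I'\subset\mathcal I$ be the largest interval containing $t_0$ on which
\begin{equation}\label{boot}
L^2\le Mr/4,\qquad a_0/2\le a\le2a_0,
\end{equation}
and let $r_*=\min_{\mathcal I'}r$. Evaluating \eqref{sep} where $r=r_*$ gives $Ma_0^3\le8\epsilon_0r_*^3$. By \eqref{radial}, Lemma \ref{pass} applies on $\mathcal I'$, and
\begin{equation}\label{ints}
\int_{\mathcal I'}\frac{dt}{r^2}\le\frac4{\sqrt{Mr_*}},\qquad
\int_{\mathcal I'}\Omega\,dt\le K\sqrt{\frac{Ma_0^3}{r_*^3}}\le K\sqrt{\epsilon_0}.
\end{equation}
On $\mathcal I'$ we have $a\le r_*\le Mr_*$. So \eqref{gauss}, \eqref{ints} and the first inequality in \eqref{L0} give
\begin{equation}\label{Lbound}
|\log(a/a_0)|\le K\sqrt{\epsilon_0},\qquad |L|\le K\sqrt{\epsilon_0Mr_*}\;s^*\qquad\text{on }\mathcal I' .
\end{equation}
For small $\epsilon_0$, the inequalities \eqref{boot} are therefore strict on $\mathcal I'$. Hence $\mathcal I'=\mathcal I$.

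\medskip\noindent
{\it Step 3: conclusion.} Both $\Gamma$ and $g$ vanish somewhere on $\mathcal I$. By \eqref{gauss}, \eqref{ints} and \eqref{Lbound},
\[
s^*\le\int_{\mathcal I}\big(|\dot\Gamma|+|\dot\varpi|+|L|/r^2\big)\,dt\le K\sqrt{\epsilon_0}\;s^* .
\]
For small $\epsilon_0$ this contradicts $s^*>0$. \qed

\appendix
\section{Proof of Proposition \ref{twist}}\label{app}

Fix a radially stable $(J,\rho)\in\mathcal D$, and let $\lambda^2=\rho^3h_\rho(J,\rho)$. For $j$ near $J$, the potential $v(y,j)=\lambda^2/(2y^2)+h(j,y)$ has a non--degenerate minimum at a point $y(j)$, with $y(J)=\rho$. Let $v_n(j)$ be its $n$--th derivative in $y$ at this point, and $v_0(j)$ its value there. At $j=J$,
\[
v_2=\sigma,\qquad v_3=h_{\rho\rho\rho}-\frac{12h_\rho}{\rho^2},\qquad v_4=h_{\rho\rho\rho\rho}+\frac{60h_\rho}{\rho^3},\qquad y'(J)=-\frac{h_{J\rho}}\sigma .
\]
By the classical formula for an anharmonic oscillator, the energy of $p^2/2+v(y,j)$, as a function of its action $I$, is
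\[
\mathsf E(I,j)=v_0+\sqrt{v_2}\;I+\Big(\frac{v_4}{16v_2}-\frac{5v_3^2}{48v_2^2}\Big)I^2+O(I^3).
\]
By \eqref{calJ}, the function $\mathsf j$ solves $\mathsf E(I,\mathsf j(I))=\mathsf E(0,J)$. At $(0,J)$ we have
\[
\mathsf E_j=h_J,\qquad \mathsf E_{jj}=h_{JJ}-\frac{h_{J\rho}^2}\sigma,\qquad \mathsf E_I^2=\sigma,\qquad 2\mathsf E_I\mathsf E_{Ij}=h_{J\rho\rho}-\frac{v_3h_{J\rho}}\sigma .
\]
Differentiating twice gives $\mathsf j''(0)=-D/h_J^3$, where $D=\mathsf E_{jj}\mathsf E_I^2-2\mathsf E_{Ij}\mathsf E_I\mathsf E_j+\mathsf E_{II}\mathsf E_j^2$. That is,
\begin{equation}\label{D}
D=\sigma h_{JJ}-h_{J\rho}^2-h_J\Big(h_{J\rho\rho}-\frac{v_3h_{J\rho}}\sigma\Big)+h_J^2\Big(\frac{v_4}{8\sigma}-\frac{5v_3^2}{24\sigma^2}\Big).
\end{equation}
The product $\sigma^2D$ is a polynomial in $1/\rho$ and in the derivatives of $h$. It therefore extends analytically to the whole connected set $\mathcal D$, and it suffices to show that it does not vanish identically.

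Fix a small $J>0$ and let $\rho\to\infty$. By the proof of Lemma \ref{curves}(b), the expansions of $h$ in $1/\rho$ may be differentiated term by term. Up to factors $1+O(1/\rho)$,
\[
\sigma=\rho^{-3},\qquad v_3=-6\rho^{-4},\qquad v_4=36\rho^{-5}.
\]

\noindent
{\it Case $i=1$.} By \eqref{infty}, $h=-\rho^{-1}+q(J)\rho^{-3}+O(\rho^{-4})$, where $q$ is the Hamiltonian $-w(1+\nu)\mathsf q$ expressed through its action. So $D=q''(J)\rho^{-6}+O(\rho^{-7})$. Now
\[
-\mathsf q=-\tfrac52+\tfrac34\,(3G^2+5g^2)-\tfrac54\,(3G^2g^2+g^4)+O_6 .
\]
There are no cubic terms. Hence the term of order $J^2$ in $q$ is a positive multiple of the mean of the quartic part along the linear flow, which is negative. So $q''(J)<0$ for small $J$.

\medskip\noindent
{\it Case $i=2$.} The limit curve of action $J$ is the circle $X=1-J$ on the unit sphere, and the flow of $X$ on it is a uniform rotation. Thus $\langle G^2\rangle=(1-X^2)/2$ and $\langle\mathsf q\rangle=3X^2-\frac12$. At fixed action, the first--order change of the energy is the mean of the perturbation, as in \eqref{hJ}. So \eqref{infty} gives
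\[
h=-\frac1\rho-\frac{3w(1-J)}{2\rho^2}-\frac{w\big(3(1-J)^2-\frac12\big)}{\rho^3}+O(\rho^{-4}).
\]
To leading order, $h_J=\frac32w\rho^{-2}$, $h_{J\rho}=-3w\rho^{-3}$, $h_{J\rho\rho}=9w\rho^{-4}$ and $h_{JJ}=-6w\rho^{-3}$. The four terms of \eqref{D} give
\[
\rho^6D\ \longrightarrow\ -6w-9w^2+\tfrac{27}2w^2-\tfrac{27}4w^2=-6w-\tfrac94w^2\neq0 .
\]
In both cases $D\neq0$ for large $\rho$. \qed

\end{document}
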